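\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{Sharp Asymptotics of Tensor Product Multiplicities\\ in Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
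We count the invariants in a tensor product of $k$ irreducible representations of $GL_N$ whose highest weights have entries of order $N$. When $k$ is at least a fixed power of $\log N$, we determine this generalized Littlewood--Richardson coefficient up to a factor $1+o(1)$ as $N\to\infty$. The Gaussian formula of the fixed rank theory turns out to be correct exactly when $k\gg N^2$. Finally, we obtain a deterministic polynomial time approximation with any inverse polynomial relative error.
\end{abstract}

\section{Introduction}
The subject of this paper is the multiplicity
\begin{equation}
\M=\dim\bigl(V_{\lambda^1}\otimes\dotsb\otimes V_{\lambda^k}\bigr)^{GL_N},
\end{equation}
where $V_\lambda$ is the irreducible representation with highest weight $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\mathbb Z^N$. Dualizing one factor, $\M$ becomes the multiplicity of an irreducible representation in a product of $k-1$ others.

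The asymptotics of $\M$ have been studied in two regimes. (a) For fixed $N$ and $k\to\infty$, sharp formulas go back to Biane~\cite{Bia93}, see also~\cite{TZ04,PR20}. (b) For $N\to\infty$ with entries of order $N$, one has laws of large numbers and central limit theorems for a random irreducible component~\cite{BG15,BG18}, and large deviation results on the scale $\e^{N^2}$~\cite{BGH22,NS24}. These do not determine an individual multiplicity. Finding the asymptotics of such structure constants is one of the open problems surveyed in~\cite{Pan24}. The algorithmic side is similar. Exact computation is \#P-complete~\cite{Nar06}. Deterministic approximations with exponential error factors exist for the simpler Kostka numbers and polytopes~\cite{LZ26,NS25}, and for the continuous analogue of the case $k=3$ even a factor $\e^{o(N^2)}$ is asked for in~\cite{NS25}.

Here we find $\M$ up to a factor $1+o(1)$ in regime (b), provided that $k$ grows like a power of $\log N$ or faster. To our knowledge, no such formula was available for general highest weights of this size. Our method does not reach bounded $k$, so the case $k=3$ remains open.

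Put $L=\log N$ and $\bar\lambda=N^{-1}\sum_i\lambda_i$. We fix $B\geq1$ and assume throughout that
\begin{equation}\label{eq:hyp}
\sum_{s=1}^k\bar\lambda^s=0,\qquad \max_s(\lambda^s_1-\lambda^s_N)\leq BN,\qquad \frac1k\sum_{s=1}^k\sum_{i=1}^N(\lambda^s_i-\bar\lambda^s)^2\geq\frac{N^3}{B}.
\end{equation}
The first condition is necessary for $\M\neq0$. The other two say that $N$ is the right scale. The factors may all be different, and no regularity of their shapes is required. Constants $c,C>0$ and those in $\Or(\cdot)$ depend only on $B$, and $N\geq N_0(B)$.

\subsubsection*{The expansion}
Let $\rho_i=\frac{N+1}2-i$ and $\ell^s_i=\lambda^s_i-\bar\lambda^s+\rho_i$. Set
\begin{equation}
v=\frac{\sum_s|\ell^s|^2-(k-2)|\rho|^2}{N^2-1},\qquad
\G=\frac{\sqrt N\,\prod_{j=1}^{N-1}j!}{(2\pi)^{(N-1)/2}\,v^{(N^2-1)/2}}\prod_{s=1}^k\dim V_{\lambda^s}.
\end{equation}
Then $v\asymp kN$ by \eqref{eq:hyp}, and $\G$ is the Gaussian approximation familiar from fixed rank. The corrections come from the Harish-Chandra--Itzykson--Zuber integral~\cite{IZ80},
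\begin{equation}\label{eq:HCIZ}
I_n(z,\ell)=\int_{U(n)}\e^{\Tr(\operatorname{diag}(z)U\operatorname{diag}(\ell)U^*)}\dx U=\frac{\det[\e^{z_i\ell_j}]_{1\leq i,j\leq n}}{\Delta(z)\Delta(\ell)}\prod_{j=1}^{n-1}j!,
\end{equation}
where $\Delta$ is the Vandermonde determinant. Define homogeneous polynomials $S_d$ of degree $d$ by the Taylor expansion
\begin{equation}
\sum_{s=1}^k\log I_N(z,\ell^s)-(k-2)\log I_N(z,\rho)=\sum_{d\geq2}S_d(z).
\end{equation}
Let $\theta\in\R^N$ have the GUE density proportional to $\Delta(\theta)^2\e^{-v|\theta|^2/2}$, and define numbers $E_r$ by the identity of formal power series
\begin{equation}\label{eq:Er}
\sum_{r\geq1}E_r\,t^{2r}=\log\E\exp\Bigl(\sum_{d\geq3}t^{d-2}S_d(\I\theta)\Bigr).
\end{equation}
Each $E_r$ is a finite combination of GUE moments. Our main result is the following (see Section~\ref{sec:4} for the proof).

\begin{thm}\label{thm:1}
Assume \eqref{eq:hyp} and $k\geq L^{70}$. Then, for every integer $0\leq R\leq\sqrt N$,
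\begin{equation}
\log\M=\log\G+\sum_{r=1}^RE_r+\Or\Bigl(N^2\bigl(L^{20}/k\bigr)^{R+1}+\e^{-N/2}\Bigr),
\end{equation}
and $|E_r|\leq N^2(L^{20}/k)^r$ for $1\leq r\leq R$.
\end{thm}

With $R=\lceil L\rceil$ the error is smaller than any power of $N$. If $k\geq N^\alpha$ for a fixed $\alpha>0$, then $R=\lfloor2/\alpha\rfloor$ already gives an error $o(1)$. We have not optimized the exponents of $L$.

\subsubsection*{A closed formula}
Write $m_j(\ell)=N^{-1}\sum_i(\ell_i/N)^j$ and
\begin{equation}
K_j=\sum_sm_j(\ell^s)-(k-2)m_j(\rho),\qquad Q=\sum_sm_2(\ell^s)^2-(k-2)m_2(\rho)^2.
\end{equation}

\begin{thm}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, $\M/\G\to1$ if and only if $k/N^2\to\infty$. If $k\geq NL^{21}$, then
\begin{equation}\label{eq:closed}
\M=(1+o(1))\,\G\,\exp\Bigl(-\frac{N^2Q}{4K_2^2}-\frac{N^2K_3^2}{6K_2^3}\Bigr).
\end{equation}
\end{thm}

\subsubsection*{Deterministic approximation}
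\begin{thm}\label{thm:3}
Fix $B$ and $A>0$. For inputs satisfying the assumptions of Theorem~\ref{thm:1}, a deterministic algorithm computes $\M$ up to a factor $1+\Or(N^{-A})$ in time polynomial in $N$ and $k$.
\end{thm}

Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{sec:5}.

Weyl's integration formula expresses $\M$ as a GUE integral with a complex perturbation. In general its value is smaller than the integral of the modulus by a factor $\e^{-cN^2/k}$, so we have to deform the contours. This requires control of characters at complex points, which is the content of Section~\ref{sec:2}. A polydisc of dimension-free radius on which \eqref{eq:HCIZ} does not vanish is part of the main result of Novak's preprint~\cite{Nov20}. We do not rely on it, and prove a version with a logarithmic loss by an elementary argument. The deformation in Section~\ref{sec:3} is a complex form of the change of variables of~\cite{Shc14,BFG15}; for real perturbations, large $N$ expansions were obtained in~\cite{BGK15}. Passing from the absence of zeros to an approximation by Taylor polynomials is Barvinok's method~\cite{Bar16}.

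\section{Normalized characters}\label{sec:2}
Let $s_\lambda$ be the Schur polynomial. By Weyl's character formula,
\begin{equation}
\Phi_s(z):=\e^{-\bar\lambda^s\sum_jz_j}\,\frac{s_{\lambda^s}(\e^{z_1},\dots,\e^{z_N})}{\dim V_{\lambda^s}}=\frac{I_N(z,\ell^s)}{I_N(z,\rho)}.
\end{equation}
We put $\Phi=\prod_s\Phi_s$. By \eqref{eq:hyp}, $\theta\mapsto\Phi(\I\theta)$ is $2\pi$-periodic in each variable and invariant under a common shift of all variables.

\subsection{A polydisc without zeros}
\begin{prop}\label{prop:zero}
There is an absolute $c_0>0$ such that $I_n(z,\ell)\neq0$ whenever $n\geq3$, $\ell\in[-H,H]^n$ and $\|z\|_\infty<c_0n/(H\log^2n)$.
\end{prop}

The proof iterates a Gauss--Lucas theorem for exponential sums. Let $n_f(r)$ be the number of zeros of $f$ in $\{|z|\leq r\}$, with multiplicities, and let $M_f(r)=\max_{|z|\leq r}|f(z)|$.

\begin{lem}\label{lem:GL}
There is an absolute $c_1>0$ with the following property. Let $2\leq p\leq n$, $n\geq 3$, and let $f\not\equiv0$ be a combination of $p$ exponentials $\e^{\xi z}$ with $\xi\in[-w,w]$. Suppose that $n_f(r)\geq p$ and $wr\leq c_1p/\log n$, and put $\kappa=p/(40\log n)$. Then there is $r'\in[r,2r]$ such that
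\begin{equation}\label{eq:growth}
\kappa\log(r'/r)\leq n_f(r')-n_f(r),
\end{equation}
and such that, for each $\xi\in[-w,w]$, the function $f'-\xi f$ has exactly $n_f(r')-1$ zeros in $\{|z|\leq r'\}$.
\end{lem}

\begin{proof}
We choose a large absolute constant $K$ first and $c_1$ afterwards. Let $r'$ maximize $n_f(s)-\kappa\log(s/r)$ over $s\in[r,Kr]$. Then \eqref{eq:growth} holds. By Lemma~\ref{lem:A1}, $n_f(Kr)-n_f(r)\leq Kc_1p/\log n\leq p$, and hence $r'\leq2r$. By maximality, the $j$-th smallest zero in $\{r'<|z|\leq Kr\}$ has modulus at least $r'\e^{j/\kappa}$.

Write $f=g\prod_{|z_j|\leq Kr}(z-z_j)$. On a circle of radius slightly larger than $r'$ consider
\begin{equation}\label{eq:logder}
\frac{z(f'-\xi f)}{f}=\sum_{|z_j|\leq r'}\frac z{z-z_j}+\sum_{r'<|z_j|\leq Kr}\frac z{z-z_j}+\frac{zg'}g-\xi z.
\end{equation}
Each term of the first sum has real part at least $1/2$, which gives at least $p/2$ in total. The second sum has modulus at most $\sum_{j\leq p}2\kappa/j\leq p/10$. Also $|\xi z|\leq p/10$. Finally, Lemma~\ref{lem:A1} gives
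\begin{equation}
\frac{M_g(4Kr)}{M_g(r)}\leq\frac{M_f(4Kr)}{M_f(r)}\leq(8K)^p.
\end{equation}
Since $g$ has no zeros in $\{|z|\leq Kr\}$, we can apply the Borel--Carath\'eodory inequality to $\log g$, around a point where $M_g(r)$ is attained. It bounds $|zg'/g|$ for $|z|\leq3r$ by an absolute multiple of $pK^{-1}\log(8K)$, hence by $p/10$. Thus \eqref{eq:logder} has positive real part, and the argument principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
By Hurwitz's theorem and $I_n(0,\ell)=1$, we may assume the $\ell_j$ distinct. Put $r_0=c_0n/(H\log^2n)$. If $I_n(z,\ell)=0$, then by \eqref{eq:HCIZ} some $f=\sum_ja_j\e^{\ell_jz}\not\equiv0$ has $n_f(r_0)\geq n$.

We remove frequencies in stages. A stage starts with $p$ frequencies in $[-w,w]$, where $w/p\leq H/n$. Select $\lceil p/2\rceil$ of them lying in one half of this interval, and remove the others one at a time by the operators $\partial_z-\xi$, using Lemma~\ref{lem:GL}. Then multiply by an exponential to center the chosen half. The ratio $w/p$ has not increased.

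As long as the radius is at most $2r_0$, the lemma applies, provided that $c_0$ is small. Call the number of zeros in the current disc minus the current number of frequencies the excess. It is nonnegative at the start, and each step increases it by $n_f(r')-n_f(r)\geq0$. By Lemma~\ref{lem:A1} it is at most $4wr_0\leq4c_0p/\log^2n$ during the stage. Since $\kappa\geq p/(80\log n)$, summing \eqref{eq:growth} shows that the logarithm of the radius grows by at most $320c_0/\log n$ in one stage. There are at most $3\log n$ stages, so for small $c_0$ the radius never exceeds $2r_0$. We end with a single exponential that has a zero, which is absurd.
\end{proof}

\subsection{Expansion in power sums}
For $z\in\C^n$ and a partition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $|\alpha|$, put $q_j(z)=n^{-1}\sum_iz_i^j$ and $q_\alpha=q_{\alpha_1}\dotsb q_{\alpha_r}$.

\begin{lem}\label{lem:series}
There is $\delta=cL^{-2}$ such that the following holds for $N/2\leq n\leq N$ and real $\ell,\ell'$ with entries bounded by $(B+1)N$. For $\|z\|_\infty\leq\delta/2$ we have $I_n(z,\ell)\neq0$ and
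\begin{itemize}
\item[(i)] $\log I_n(z,\ell)=\sum_\alpha f_\alpha(\ell)q_\alpha(z)$ with $\sum_{|\alpha|=d}|f_\alpha(\ell)|\leq N^2\delta^{-d}$;
\item[(ii)] $|\log I_n(z,\ell)-\log I_n(z,\ell')|\leq C(\delta N)^{-1}\|z\|_1\|\ell-\ell'\|_1$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:zero}, $\log I_n$ is holomorphic for $\|z\|_\infty<\delta_0=cL^{-2}$, and there its real part is at most $N^2$. Write $\ell=(B+1)Ny$. The Taylor term $F_d$ of degree $d$ is a polynomial, symmetric and homogeneous of degree $d$ in each of $z$ and $y$. By the Borel--Carath\'eodory inequality, $|F_d|\leq2N^2\delta_0^{-d}$ for $\|z\|_\infty\leq1$ and $y\in[-1,1]^n$. Bernstein's inequality for the polynomial $u\mapsto F_d(z,\Re y+u\Im y)$, from $[-1,1]$ to $u=\I$, extends this to complex $\|y\|_\infty\leq1$ at the cost of $(2+2\sqrt2)^d\leq5^d$.

Let $M_\alpha(z)$ be the average of $z_{i_1}^{\alpha_1}\dotsb z_{i_r}^{\alpha_r}$ over distinct indices, and expand $F_d=\sum c_{\alpha\beta}M_\alpha(z)M_\beta(y)$. Given complex $t_j$ with $|t_j|=3^{-j}$, the function $1+2\Re\sum_j\bar t_j\zeta^j$ is a probability density on the unit circle with moments $t_j$. For i.i.d.\ $z_i$ with this density, $\E M_\alpha(z)=\prod_at_{\alpha_a}$. Do the same for $y$. Different pairs $(\alpha,\beta)$ give different monomials, so Cauchy's estimate yields $|c_{\alpha\beta}|\leq2N^2(45/\delta_0)^d$. There are at most $4^d$ pairs, whence
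\begin{equation}\label{eq:cab}
\sum_{\alpha,\beta}|c_{\alpha\beta}|\leq2N^2(180/\delta_0)^d.
\end{equation}
By inclusion-exclusion, $M_\alpha$ is a combination of the $q_{\alpha'}$ whose coefficients have total modulus at most $\prod_{j<r}\frac{n+j}{n-j}$. This is at most $4^r$, because the factors increase and their product for $r=n$ is $\binom{2n-1}{n}$. So (i) holds with $\delta=\delta_0/2000$. For (ii), combine \eqref{eq:cab} with $|M_\alpha(z)|\leq n^{-1}\|z\|_1\|z\|_\infty^{d-1}$ and $|\partial M_\beta/\partial y_j|\leq d/n$.
\end{proof}

\subsection{Decay away from the center}
The next proof amplifies a character bound by multiplying random conjugates, an idea used for finite groups in~\cite{LT24}. Other character bounds for $U(N)$ can be found in~\cite{AGL24}.

\begin{lem}\label{lem:gauss}
For $\theta\in\R^N$ we have $|\Phi(\I\theta)|\leq\exp\bigl(-ckN(N-|\sum_j\e^{\I\theta_j}|)\bigr)$.
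\end{lem}

\begin{proof}
By \eqref{eq:hyp}, at least $ck$ of the weights satisfy $\sum_i(\lambda_i-\bar\lambda)^2\geq N^3/(2B)$. Fix such a $\lambda$, put $\chi=s_\lambda/\dim V_\lambda$ and $\tr=N^{-1}\Tr$. Since normalized characters are bounded by one, it suffices to prove
\begin{equation}\label{eq:chi}
|\chi(g)|\leq\e^{-cN^2(1-|\tr g|)},\qquad g\in U(N).
\end{equation}
We may shift $\lambda$ so that $\lambda_N=0$, and then $\sum_i\lambda_i\leq BN^2$. Weyl's dimension formula gives $\dim V_\lambda\geq\prod_{i<j}(1+(\lambda_i-\lambda_j)/N)\geq\e^{c_2N^2}$ with $c_2=c_2(B)>0$. By the Cauchy identity, for $0<t<1$,
\begin{equation}
|s_\lambda(g)|^2\leq t^{-BN^2}\exp\Bigl(N^2\sum_{j\geq1}\frac{t^j}j|\tr g^j|^2\Bigr).
\end{equation}
Taking $t$ close to one, we find $J$ and $\eta_1>0$ such that $|\chi(g)|\leq\e^{-c_2N^2/2}$ whenever $|\tr g^j|\leq\eta_1$ for all $j\leq J$.

Next we use $\chi(g)\chi(g')=\E\chi(gUg'U^*)$ for Haar distributed $U$. If $a,b$ are free and centered, then so that all $(ab)^j$ have trace zero. By Lemma~\ref{lem:A2}(i) and compactness, there is therefore $\eta_2\in(0,1)$ such that $|\tr g|\leq\eta_2$ implies $|\E\tr(gUgU^*)^j|\leq\eta_1/2$ for $j\leq J$. These traces are $2J/\sqrt N$-Lipschitz in $U$. Lemma~\ref{lem:A2}(ii) then gives $|\chi(g)|^2\leq\e^{-cN^2}$ whenever $|\tr g|\leq\eta_2$.

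For general $g$, multiply by a scalar so that $\tr g=1-\beta$ with $0\leq\beta\leq1$. We may assume $\beta>0$. Let $r=\lceil\beta^{-1}\log(2/\eta_2)\rceil$ and $g_r=\prod_{i=1}^rU_igU_i^*$. Then $\E\tr g_r=(1-\beta)^r\leq\eta_2/2$. Since $\|g-1\|_{\rm HS}^2=2N\beta$, the function $\tr g_r$ of $(U_1,\dots,U_r)$ has Lipschitz constant at most $\sqrt{8r\beta/N}\leq C/\sqrt N$. Hence $|\tr g_r|\leq\eta_2$ outside an event of probability $\e^{-cN^2}$, and $|\chi(g)|^r=|\E\chi(g_r)|\leq\e^{-cN^2}$. This is \eqref{eq:chi}.
\end{proof}

We also need a relative version that allows complex arguments. Set
\begin{equation}
\tau=\delta^4\asymp L^{-8},\qquad\eps=\delta\tau^2L^{-2}\asymp L^{-20}.
\end{equation}

\begin{lem}\label{lem:far}
Let $1\leq p\leq\eps N$. Suppose that $\theta'\in\C^{N-p}$ has $\|\theta'\|_\infty\leq\tau$ and $\|\theta'\|_1\leq2\eps N$, and that $\theta''\in\R^p$ has $\tau\leq|\theta''_j|\leq\pi$ for all $j$. Then
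\begin{equation}
|\Phi(\I\theta',\I\theta'')|\leq\e^{-ckpN\tau^2/L}\,|\Phi(\I\theta',0)|.
\end{equation}
\end{lem}

\begin{proof}
Put $n=N-p$. We first show that for $\zeta\in\C^n$ with $\|\zeta\|_\infty\leq\delta/4$,
\begin{equation}\label{eq:compare}
|\Phi_s(\zeta,\I\theta'')|\leq\e^{Cp\|\zeta\|_1/\delta}\,|\Phi_s(\zeta,0)|.
\end{equation}
Take a uniform Gelfand--Tsetlin pattern with top row $\lambda=\lambda^s$, and let $\nu$ be its row of length $n$. By the branching rule, $\Phi_s(\zeta,\I\theta'')$ is the expectation of a phase times
\begin{equation}
\varphi_\nu(\zeta)=I_n(\zeta,\nu-\bar\lambda+\rho')/I_n(\zeta,\rho'),\qquad\rho'_i=\tfrac{n+1}2-i.
\end{equation}
Since $\lambda_{j+p}\leq\nu_j\leq\lambda_j$, any two possible rows $\nu,\nu_0$ satisfy $\|\nu-\nu_0\|_1\leq pBN$. Fix $\nu_0$. By Lemma~\ref{lem:series}(ii), $|\varphi_\nu(u\zeta)|\leq\e^b|\varphi_{\nu_0}(u\zeta)|$ for $|u|\leq2$, where $b=Cp\|\zeta\|_1/\delta$. In particular $|\Phi_s(\zeta,\I\theta'')|\leq\e^b|\varphi_{\nu_0}(\zeta)|$. The function $\Phi_s(u\zeta,0)/\varphi_{\nu_0}(u\zeta)$ equals one at $u=0$, and for $|u|\leq2$ it has no zeros and is bounded by $\e^b$. By Harnack's inequality its modulus at $u=1$ is at least $\e^{-2b}$. This proves \eqref{eq:compare}.

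Now let $\zeta(u)=\I(-u^2\Re\theta'+u\Im\theta')$, so that $\zeta(\I)=\I\theta'$, and consider
\begin{equation}
f(u)=\Phi(\zeta(u),\I\theta'')/\Phi(\zeta(u),0).
\end{equation}
By \eqref{eq:compare}, $\log|f|\leq Ckp\eps N/\delta$ for $|u|\leq2$. For real $|u|\leq N^{-2}$, the vector $\zeta(u)$ is imaginary with $\|\zeta(u)\|_1\leq4\eps/N$, so each $|\Phi_s(\zeta(u),0)|\geq1/2$. In the numerator, $n$ angles are almost zero and $p$ angles are at distance at least $\tau$ from zero. Thus Lemma~\ref{lem:gauss} gives $\log|f(u)|\leq-ckpN\tau^2$ for these $u$. In the disc $\{|u|<2\}$, the segment $[-N^{-2},N^{-2}]$ has harmonic measure at least $c/L$ seen from $\I$. By subharmonicity,
\begin{equation}
\log|f(\I)|\leq Ckp\eps N/\delta-ckpN\tau^2/L,
\end{equation}
and the second term dominates by the choice of $\eps$.
\end{proof}

\section{Complex perturbations of the GUE}\label{sec:3}
Fix a large absolute constant $T$. For a series $W=\sum_\alpha w_\alpha q_\alpha$ with complex coefficients, put $\|W\|=\sum_\alpha|w_\alpha|(10T)^{|\alpha|}$. We can evaluate $W$ at a vector or at a measure by inserting its moments. Define
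\begin{equation}
f_W(x)=\Delta(x)^2\exp\Bigl(-\frac N2\sum_jx_j^2+N^2W(x)\Bigr).
\end{equation}
In this section $\E$ refers to the GUE density $f_0/Z_N$, and $\Omega=\{\|x\|_\infty\leq T\}$. Let $\sigma$ be the semicircle law on $[-2,2]$.

\begin{prop}\label{prop:transport}
If $\|W\|$ is smaller than an absolute constant, then there is a holomorphic $\phi$ on $\{|x|<4T\}$ with $|\phi(x)-x|\leq\|W\|$, such that the arc $\gamma=\phi([-T,T])$ satisfies
\begin{equation}
0<\int_{\gamma^N}|f_W|\,|\dx x|\leq2\Bigl|\int_{\gamma^N}f_W\,\dx x\Bigr|.
\end{equation}
\end{prop}

\begin{proof}
Let $\phi(x)=x+\psi(x)$, where $\psi$ is holomorphic on $\{|x|<4T\}$ with supremum norm $\|\psi\|_\infty\leq1$. Put $\mathcal K(x,y)=\log\bigl(1+\frac{\psi(x)-\psi(y)}{x-y}\bigr)$ and, for a probability measure $\mu$ on $[-T,T]$,
\begin{equation}
\mathcal W(\mu)=W(\phi_*\mu)-\int\bigl(x\psi+\tfrac12\psi^2\bigr)\dx\mu+\iint\mathcal K\,\dx\mu\,\dx\mu.
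\end{equation}
With $\mu_x$ the empirical measure of $x$, a change of variables gives
\begin{equation}\label{eq:cov}
\int_{\gamma^N}f_W\,\dx x=Z_N\,\E\bigl[\e^{N^2\mathcal W(\mu_x)}\mathbf 1_\Omega\bigr],
\end{equation}
where the diagonal terms of the double integral supply the Jacobian. The first variation of $\mathcal W$ at $\sigma$ is the function $b_\psi(x)-x\psi(x)$, with
\begin{equation}
b_\psi(x)=\sum_{j\geq1}\frac{\partial W}{\partial q_j}(\phi_*\sigma)\,\phi(x)^j-\frac{\psi(x)^2}2+2\int\mathcal K(x,y)\,\sigma(\dx y).
\end{equation}
It is constant if $\psi$ is a fixed point of $\psi\mapsto(b_\psi(x)-b_\psi(0))/x$. For $|y|\leq2$, the maximum principle bounds the difference quotient in $\mathcal K$ by $\|\psi\|_\infty/T$. Hence $\|b_\psi\|_\infty\leq\|W\|+\|\psi\|_\infty$, and the image of $\psi$ has norm at most $(\|W\|+\|\psi\|_\infty)/(2T)$. So our map preserves the ball of radius $\|W\|$. It is holomorphic and bounded by $1/T$ on the unit ball, hence a contraction on the smaller ball by Cauchy's estimate. Let $\psi$ be its fixed point.

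Put $\Lambda(\mu)=\sum_{j\geq1}(3T)^{-j}|q_j(\mu)-q_j(\sigma)|$. A function bounded by one and holomorphic for $|x|\leq3T$ has integral at most $\Lambda(\mu)$ in modulus against $\mu-\sigma$. For two variables the corresponding bound is $\Lambda(\mu)^2$. We apply this to $\phi^j$ and $\mathcal K$, and use Taylor's formula on the segment from $\sigma$ to $\mu$. Since the first variation vanishes,
\begin{equation}
|\mathcal W(\mu)-\mathcal W(\sigma)|\leq C\|W\|\,\Lambda(\mu)^2.
\end{equation}
On $\Omega$ we may replace $x^j$ by its extension that is constant on each side of $[-T,T]$. By Lemma~\ref{lem:A3}, $N(q_j(\mu_x)-q_j(\sigma))\mathbf 1_\Omega$ then has sub-Gaussian norm at most $CjT^j$. So $N\Lambda(\mu_x)\mathbf 1_\Omega$ has bounded sub-Gaussian norm, and
\begin{equation}
\E\Bigl[\bigl|\e^{N^2(\mathcal W(\mu_x)-\mathcal W(\sigma))}-1\bigr|\mathbf 1_\Omega\Bigr]\leq C\|W\|.
\end{equation}
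As $\Pb(\Omega^c)\leq\e^{-N}$, the claim follows from \eqref{eq:cov} and its analogue for $|f_W|$.
\end{proof}

Let $\Gamma$ be the union of $\R\setminus[-T,T]$ and the two segments joining $\pm T$ to $\phi(\pm T)$. The following criterion shows when variables on $\Gamma$ can be neglected.

\begin{lem}\label{lem:remove}
Let $f=g\Delta^2$ with $g$ symmetric, and let $\mathcal A\subset(\gamma\cup\Gamma)^N\setminus\gamma^N$ be a symmetric set. Suppose that whenever $(y,x)\in\mathcal A$ with $y\in\gamma^{N-m}$ and $x\in\Gamma^m$, we have
\begin{equation}\label{eq:crit}
|g(y,x)|\leq|g(y,z)|\,\e^{-N\sum_j|x_j|}\qquad\text{for all }z\in\phi([0,1])^m.
\end{equation}
Then $\int_{\mathcal A}|f|\,|\dx x|\leq\e^{-N}\int_{\gamma^N}|f|\,|\dx x|$.
\end{lem}

\begin{proof}
We have $|\Delta(y,x)|^2\leq|\Delta(y)|^2\prod_j(3|x_j|)^{2N}$. On the other hand, $|\phi(u)-\phi(u')|\geq|u-u'|/2$ on $[-T,T]$. Jensen's inequality thus gives
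\begin{equation}
\int_{\phi([0,1])^m}|\Delta(y,z)|^2|\dx z|\geq\e^{-C_0Nm}|\Delta(y)|^2,
\end{equation}
with $C_0$ independent of $T$. For large $T$, $\int_\Gamma\e^{C_0N}(3|x|)^{2N}\e^{-N|x|}|\dx x|\leq\e^{-2N}$. The ratio of the two integrals in the claim is therefore at most $\sum_{m\geq1}\binom Nm\e^{-2Nm}\leq\e^{-N}$.
\end{proof}

Moving $m$ variables within $\{|x|\leq T+1\}$ changes $N^2W$ by at most $CNm\|W\|$. So for $f=f_W$, the Gaussian factor ensures \eqref{eq:crit} on the two short segments. By Cauchy's theorem and Proposition~\ref{prop:transport},
\begin{equation}\label{eq:box}
\int_{[-T,T]^N}f_W\,\dx x=(1+\Or(\e^{-N}))\int_{\gamma^N}f_W\,\dx x\neq0.
\end{equation}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:4}

\subsection{Fixing the center}
Put $\mathcal J(\theta)=\prod_{i<j}4\sin^2\frac{\theta_i-\theta_j}2=\Delta(\theta)^2I_N(\I\theta,\rho)^2$ and $D=\prod_s\dim V_{\lambda^s}$. Weyl's integration formula reads
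\begin{equation}
\frac{\M}D=\frac1{N!(2\pi)^N}\int_{[-\pi,\pi]^N}\Phi(\I\theta)\mathcal J(\theta)\,\dx\theta.
\end{equation}
We break the rotation invariance in the manner of Faddeev and Popov, by inserting
\begin{equation}
h(\theta)=\Bigl(\frac1N\sum_j\cos\theta_j\Bigr)\exp\Bigl(-\frac v{2N}\Bigl(\sum_j\sin\theta_j\Bigr)^2\Bigr).
\end{equation}
Let $\varrho=|\sum_j\e^{\I\theta_j}|$. The integral of $h$ over those rotations of $\theta$ for which $\sum_j\cos\theta_j>0$ equals
\begin{equation}
\frac1N\int_{-\varrho}^\varrho\e^{-vu^2/(2N)}\dx u=\sqrt{\frac{2\pi}{Nv}}\,\bigl(1+\Or(\e^{-v\varrho^2/(2N)})\bigr).
\end{equation}
By Lemma~\ref{lem:gauss}, $|\Phi(\I\theta)|\e^{-v\varrho^2/(2N)}\leq\e^{-ckN^2}$. The same lemma gives $|\Phi(\I\theta)h(\theta)|\leq\e^{-ckN|\theta|^2}$ for $\theta\in[-\pi,\pi]^N$ with $\sum_j\cos\theta_j>0$. Let $\mathcal R$ be the set of $\theta\in[-\pi,\pi]^N$ for which at most $\eps N$ coordinates exceed $\eps$ in modulus. We obtain
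\begin{equation}\label{eq:R}
\frac\M D=\frac{\sqrt{2\pi Nv}}{N!(2\pi)^N}\int_{\mathcal R}\Phi(\I\theta)h(\theta)\mathcal J(\theta)\,\dx\theta+\Or\bigl(\e^{-ck\eps^3N^2}\bigr).
\end{equation}

We have $S_2(z)=\frac v2(\sum_jz_j^2-N^{-1}(\sum_jz_j)^2)$, see \eqref{eq:low} below. Hence, for $\|\theta\|_\infty\leq\delta/2$, the integrand in \eqref{eq:R} is $\Delta(\theta)^2\exp(-\frac v2\sum_j\theta_j^2+P(\theta)+P_0(\theta))$, where $P_0=\log(N^{-1}\sum_j\cos\theta_j)$ and
\begin{equation}
P(\theta)=\sum_{d\geq3}S_d(\I\theta)-\frac v{2N}\Bigl[\Bigl(\sum_j\sin\theta_j\Bigr)^2-\Bigl(\sum_j\theta_j\Bigr)^2\Bigr].
\end{equation}
By Lemma~\ref{lem:series}(i),
\begin{equation}\label{eq:P}
P=\sum_{|\alpha|\geq3}b_\alpha q_\alpha,\qquad\sum_{|\alpha|=d}|b_\alpha|\leq CkN^2\delta^{-d}.
\end{equation}
From now on we write $\theta=ax$ with $a=\sqrt{N/v}\asymp k^{-1/2}$. Note that $(T+1)a\leq\eps$.

\subsection{The integral near the center}
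For complex $t$ with $|t|\leq t_0:=\delta^4/a$, define
\begin{equation}
N^2W_t(x)=t^{-2}P(tax)+P_0(tax),\qquad Z(t)=\E\bigl[\e^{N^2W_t(x)}\mathbf 1_\Omega\bigr],
\end{equation}
with $\E$ and $\Omega$ as in Section~\ref{sec:3}. We have $t_0^{-2}\leq CL^{16}/k$, and \eqref{eq:P} gives $\|W_t\|\leq Ca|t|\delta^{-3}\leq C\delta$.

\begin{lem}\label{lem:inner}
For $0\leq R\leq\sqrt N$ we have $Z(1)>0$ and
\begin{equation}
\log Z(1)=\sum_{r=1}^RE_r+\Or\bigl(N^2t_0^{-2R-2}+\e^{-N/2}\bigr).
\end{equation}
Moreover, $|E_r|\leq3N^2t_0^{-2r}$ for $1\leq r\leq R$.
\end{lem}

\begin{proof}
The function $Z$ is holomorphic and even, and it is real for real $t$. By \eqref{eq:box} it has no zeros for $|t|\leq t_0$. Also $|Z(t)/Z(0)|\leq\e^{N^2}$ and $Z(0)=1+\Or(\e^{-N})$. The Borel--Carath\'eodory inequality gives
\begin{equation}
\log\frac{Z(t)}{Z(0)}=\sum_{r\geq1}\widetilde E_rt^{2r},\qquad|\widetilde E_r|\leq2N^2t_0^{-2r}.
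\end{equation}
It remains to show that $|\widetilde E_r-E_r|\leq\e^{-N/2}t_0^{-2r}$ for $r\leq\sqrt N$.

First we remove the cutoff. Put $X=\max(1,\|x\|_\infty)$. By \eqref{eq:P}, $|N^2W_t(x)|\leq1$ when $|t|/t_0\leq(N^2X^3)^{-1}$. So the coefficient of $(t/t_0)^j$ in $\e^{N^2W_t(x)}$ is at most $\e(N^2X^3)^j$ in modulus. By Lemma~\ref{lem:A3}, for $1\leq j\leq2\sqrt N$ its expectation is at most $N^{Cj}$, and the part coming from $\Omega^c$ is at most $\e^{-N}N^{Cj}$. The $j$-th coefficient of the logarithm is a sum of at most $2^j$ products of such coefficients, with total index $j$ and weights of modulus at most one. Dropping $\mathbf 1_\Omega$ therefore changes it by at most $\e^{-N}N^{Cj}\leq\e^{-N/2}$.

The resulting formal series differs from \eqref{eq:Er} only in that the factor $h_0(\theta)=\exp(-\frac v{2N}(\sum_j\theta_j)^2)$ of the GUE density is replaced by
\begin{equation}
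h_t(\theta)=\Bigl(\frac1N\sum_j\cos t\theta_j\Bigr)\exp\Bigl(-\frac v{2Nt^2}\Bigl(\sum_j\sin t\theta_j\Bigr)^2\Bigr).
\end{equation}
All other factors are constant along the lines $u\mapsto\theta+u(1,\dots,1)$. On such a line, $Nh_t=\partial_u\mathcal N(t^{-1}\sum_j\sin t(\theta_j+u))$, where $\mathcal N'(y)=\e^{-vy^2/(2N)}$. Each Taylor coefficient of $h_t$ of positive order in $t$ is thus the $u$-derivative of a polynomial times a Gaussian, and integrates to zero. So the two series agree.
\end{proof}

\subsection{The remaining region}
In the variables $x$, the integral in \eqref{eq:R} is $a^{N^2}\int_{\mathcal R/a}g\Delta^2\,\dx x$, where
\begin{equation}
g(x)=\Phi(\I ax)\,h(ax)\,I_N(\I ax,\rho)^2.
\end{equation}
This function is entire, and $g\Delta^2=f_{W_1}$ for $\|x\|_\infty\leq10T$. Let $\phi,\gamma,\Gamma$ be associated with $W_1$. Split $\mathcal R/a$ according to which variables lie in $[-T,T]$. For fixed values of the other variables, each of these ranges over all of $[-T,T]$. We may therefore deform their contours into $\gamma$ and the two short segments. This gives the integral over $\gamma^N$, plus an integral over a set $\mathcal A$ of points with at least one coordinate on $\Gamma$.

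\begin{lem}
The function $g$ satisfies \eqref{eq:crit} on $\mathcal A$.
\end{lem}

\begin{proof}
Let $(y,x)\in\mathcal A$ with $y\in\gamma^{N-m}$ and $x\in\Gamma^m$. Call $x_j$ far if $a|x_j|>\tau$. Let $p\leq\eps N$ be the number of far coordinates, and let $\tilde x$ be $x$ with these replaced by zero. The other angles have total modulus at most $2\eps N$, so Lemma~\ref{lem:far} applies if $p\geq1$. In passing from $\tilde x$ to $x$, the modulus of $h$ grows by at most $\e^{Ckp\eps N}$. That of $I_N(\cdot,\rho)^2$ grows by at most $\e^{CpN}$, by the product formula for $\mathcal J$. Hence
\begin{equation}\label{eq:step1}
|g(y,x)|\leq\e^{-ckpN\tau^2/L}\,|g(y,\tilde x)|.
\end{equation}

All angles in $\theta=a(y,\tilde x)$ and $\hat\theta=a(y,z)$ have modulus at most $\tau$. Put $r_j=\max(|\tilde x_j|,T+1)$. The value $q_\alpha(\theta)$ is the mean of a monomial in independent uniformly chosen coordinates. This monomial is the same for $\hat\theta$ unless one of the last $m$ coordinates is chosen. In that case both monomials are at most $\tau^{d-2}a^2r_j^2$ in modulus, where $d=|\alpha|$ and $r_j$ is the largest among the chosen ones. Thus
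\begin{equation}
|q_\alpha(\theta)-q_\alpha(\hat\theta)|\leq2d\,\tau^{d-2}\frac{a^2}N\sum_jr_j^2.
\end{equation}
By \eqref{eq:P}, $|P(\theta)-P(\hat\theta)|\leq C\delta N\sum_jr_j^2$. Since $|P_0|\leq1$, we get
\begin{equation}\label{eq:step2}
\log\frac{|g(y,\tilde x)|}{|g(y,z)|}\leq N\sum_{j=1}^m\Bigl(-\frac12\Re\tilde x_j^2+2+C\delta r_j^2\Bigr).
\end{equation}
If $x_j$ is not far, its summand is at most $-|x_j|$, because $T$ is large. If $x_j$ is far, its summand is bounded by a constant. In that case \eqref{eq:step1} suffices, since $k\tau^2/L\gg\pi/a\geq|x_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:remove}, Proposition~\ref{prop:transport} and \eqref{eq:box}, the integral in \eqref{eq:R} equals $a^{N^2}Z_NZ(1)(1+\Or(\e^{-N}))$. Mehta's integral gives $a^{N^2}Z_N=(2\pi)^{N/2}v^{-N^2/2}\prod_{j=1}^Nj!$, and therefore
\begin{equation}
\frac\M D=\frac\G D\,Z(1)\bigl(1+\Or(\e^{-N})\bigr)+\Or\bigl(\e^{-ck\eps^3N^2}\bigr).
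\end{equation}
Here $\G/D\geq(CkN)^{-N^2}$, and $Z(1)\geq\e^{-N^2}$ by Lemma~\ref{lem:inner}. As $k\geq L^{70}$, we have $k\eps^3\gg\log(kN)$. The last error term is thus absorbed in the previous one, and Lemma~\ref{lem:inner} completes the proof.
\end{proof}

\section{Computing the coefficients}\label{sec:5}
We use the character expansion of~\cite{IZ80},
\begin{equation}\label{eq:char}
I_N(z,\ell)=\sum_\kappa\frac{s_\kappa(z)s_\kappa(\ell)}{\prod_{(i,j)\in\kappa}(N+j-i)},
\end{equation}
where $\kappa$ runs over partitions with at most $N$ rows. Suppose that $\sum_iz_i=\sum_i\ell_i=0$, and write $p_j=\sum_iz_i^j$ and $p_j'=\sum_i\ell_i^j$. Then the first Taylor terms of $\log I_N$ are
\begin{equation}\label{eq:low}
\begin{gathered}
F_2=\frac{p_2p_2'}{2(N^2-1)},\qquad F_3=\frac{Np_3p_3'}{3(N^2-1)(N^2-4)},\\
F_4\simeq\frac{p_4p_4'}{4N^4}-\frac{p_4p_2'^2+p_2^2p_4'}{2N^5}+\frac{3p_2^2p_2'^2}{4N^6},
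\end{gathered}
\end{equation}
where $\simeq$ means that each coefficient is correct up to a factor $1+\Or(N^{-2})$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:Er}, $E_1=\E S_4(\I\theta)+\frac12\E S_3(\I\theta)^2$. Since the $S_d$ are invariant under shifts, we may use the traceless GUE. For it, Wick's formula gives
\begin{equation}
\E p_4\simeq2N^3v^{-2},\qquad\E p_2^2\simeq N^4v^{-2},\qquad\E p_3^2\simeq3N^3v^{-3}.
\end{equation}
Also $v\simeq NK_2$. Inserting this in \eqref{eq:low}, the terms with $m_4$ cancel to leading order, and
\begin{equation}
E_1=-\frac{N^2Q}{4K_2^2}-\frac{N^2K_3^2}{6K_2^3}+\Or(1/k).
\end{equation}
By \eqref{eq:hyp}, $K_2\asymp Q\asymp k$ and $K_3=\Or(k)$, so $-E_1\asymp N^2/k$. Theorem~\ref{thm:1} with $R=1$ gives $\log(\M/\G)=E_1+\Or(N^2L^{40}/k^2+\e^{-N/2})$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Apply Theorem~\ref{thm:1} with $R=\lceil L\rceil$. The numbers $E_1,\dots,E_R$ involve only symmetric polynomials of degree at most $6R$. These form a space of dimension $\e^{\Or(\sqrt R)}$, in which we use the basis of products $p_\alpha$ of power sums. The $S_d$ are obtained from \eqref{eq:char} and the Murnaghan--Nakayama rule. The GUE moments follow from Gaussian integration by parts,
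\begin{equation}
v\,\E[p_jp_\alpha]=\sum_{i=0}^{j-2}\E[p_ip_{j-2-i}p_\alpha]+\sum_b\alpha_b\,\E[p_{j+\alpha_b-2}\,p_{\alpha\setminus\alpha_b}],\qquad p_0=N,
\end{equation}
which lowers the degree by two. All operations are on rational numbers of polynomial length. Finally, $\G$ is explicit by Weyl's dimension formula.
\end{proof}

\begin{remark}
Assumption \eqref{eq:hyp} bounds every factor on the scale $N$. In particular, our theorems do not cover the multiplicity of a typical component of the tensor product, whose highest weight lives on the scale $\sqrt k\,N$.
\end{remark}

\appendix
\section{Results quoted from the literature}
For the reader's convenience we state the estimates that were used without proof.

\begin{lem}[\cite{PS72}, Part III, Problem 206.2, and \cite{Tij71}]\label{lem:A1}
Let $f\not\equiv0$ be a combination of at most $p$ exponentials $\e^{\xi z}$ with $\xi\in[-w,w]$. Then, for $r>0$ and $K\geq2$,
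\begin{equation}
n_f(r)\leq p-1+2wr/\pi,\qquad M_f(Kr)\leq K^p\e^{(K+1)wr}M_f(r).
\end{equation}
\end{lem}

\begin{lem}[\cite{Voi91}, and \cite{MM13}, Corollary 17]\label{lem:A2}
Let $U,U_1,\dots,U_r$ be independent Haar unitaries of size $N$.
\begin{itemize}
\item[(i)] If the empirical spectral measures of deterministic $g_N\in U(N)$ converge, then $g_N$ and $Ug_NU^*$ are asymptotically free with respect to $\E\tr$.
\item[(ii)] If a real function $F(U_1,\dots,U_r)$ is $b$-Lipschitz for the $\ell^2$-sum of the Hilbert--Schmidt metrics, then $\Pb(F\geq\E F+u)\leq\e^{-cNu^2/b^2}$, with $c>0$ absolute.
\end{itemize}
\end{lem}

\begin{lem}[\cite{AGZ10,GT05}]\label{lem:A3}
Let $x$ have density proportional to $\Delta(x)^2\e^{-N|x|^2/2}$.
\begin{itemize}
\item[(i)] For $u$ larger than an absolute constant, $\Pb(\|x\|_\infty>u)\leq\e^{-Nu^2/4}$.
\item[(ii)] If $\varphi$ is real and $b$-Lipschitz, then $\sum_j\varphi(x_j)$ deviates from its mean by more than $u$ with probability at most $2\e^{-u^2/(2b^2)}$.
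\item[(iii)] The Kolmogorov distance between $\E\mu_x$ and $\sigma$ is $\Or(1/N)$.
\end{itemize}
\end{lem}

\end{document}
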